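# On the higher Durfee–Saito inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract**: Let $f$ be a power series in $n$ variables with an isolated critical point. We show that K. Saito's continuous distribution bounds the number of spectral numbers $\le r$ of $f$ for all $1\le r\le n/1000$. This proves the higher Durfee–Saito conjecture of Eriksson and Freixas i Montplet in a range of Hodge levels that grows linearly with the dimension. Its secondary form is obtained in a larger range.

## 0 Introduction

Let $f\in P=\mathbb C\{x_1,\dots,x_n\}$ vanish at $0$ and have an isolated critical point there. We write $f_i:=\partial_if$, $J:=(f_1,\dots,f_n)$ and $\mu:=\dim P/J$. The Milnor numbers of general linear sections of codimension one and two are denoted by $\mu'$ and $\mu''$.

The $V$-filtration of $P/J$ jumps at the spectral numbers $0<\alpha_1\le\dots\le\alpha_\mu<n$, which are symmetric about $n/2$. For nondegenerate $f$ it is the Newton filtration ([Sa2]), and Hennings' formula for the Newton order of the socle ([He, (0.2)]) locates its last step. We ask, for arbitrary $f$, how much of $P/J$ can lie near the ends of the filtration. Put

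$$N_f(r):=\#\{i\mid\alpha_i\le r\}=\dim V^{n-r}(P/J),\qquad \Phi_n(r):=\operatorname{vol}\{u\in[0,1]^n\mid u_1+\dots+u_n\le r\}.$$

Following K. Saito [KS], $r$ is called a dominating value if $N_f(r)<\mu\,\Phi_n(r)$ for all $f$. No smaller constant is possible, since $N_f(r)/\mu\to\Phi_n(r)$ for $f=\sum x_i^d$, $d\to\infty$.

**Theorem (0.1):**

1) If $1\le r\le n/1000$, then $N_f(r)\le(\mu-\tfrac12\mu')\,\Phi_n(r)$. In particular, $r$ is a dominating value.

2) If $1\le r\le n/12$, then
$$N_f(r)\le\Big(\mu+2\mu'-\frac{\mu}{70(\operatorname{ord}f-1)}\Big)\Phi_n(r).$$

For an integer $q\ge0$, the number $n!\,\Phi_n(q+1)$ counts the permutations of $n$ letters with at most $q$ descents. Let $F$ be the Hodge filtration on the vanishing cohomology $H$ of $f$.

**Corollary (0.2):**

1) (Higher Durfee–Saito inequality) If $q+1\le n/1000$, then $\dim F^{n-1-q}H<\mu\,\Phi_n(q+1)$.

2) (Secondary form) If $q+1\le(n+1)/12$, then $\sum_i\min\{1,(q+1-\alpha_i)_+\}<\mu\,\Phi_{n+1}(q+1)$.

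Proof of corollary (0.2): Ad 1): The left hand side is $N_f(q+1)$.

Ad 2): Apply theorem (0.1), 2) to $g=f+x_{n+1}^{k+1}$ with $k$ large. We have $\mu(g)=k\mu$, $\mu'(g)\le\mu$ and $\operatorname{ord}g=\operatorname{ord}f$. The spectral numbers of $g$ are $\alpha_i+l/(k+1)$, $1\le l\le k$. Hence $N_g(q+1)/k$ tends to the left hand side for $k\to\infty$, and the negative term in the theorem makes the limit inequality strict.

**Remark (0.3):** The problem of finding the dominating values goes back to [KS, (2.8)]. The value $r=1$ gives the Durfee–Saito inequality $n!\,p_g<\mu$. It was proved recently for $n\ge4$ by Liu, Yau and Zhang [LYZ], who also report the proofs for $n=3$ and an earlier proof proposed by Du. The two statements of the corollary are Conjectures B and $\widetilde{\mathrm B}$ of [EF], where they are predicted for $q+1\le(n-1)/2$ and $q<(n-1)/2$. By [EF], the second one determines the sign of the leading term of the analytic torsion of $\Omega^q$ in a degeneration.

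To our knowledge, no case with $q\ge1$ was known for arbitrary $f$. We obtain each fixed $q$ in all large dimensions. The conjectures are not proved here outside the stated ranges, and the constants are not optimized.

As in the proofs for $r=1$, we differentiate powers of $f$ in large characteristic $p$ and compare the result with a Frobenius power. For $r>1$ this count has an error coming from the lower Hodge levels. We bound the error by a small multiple of an invariant $W$ of the polar curve. We then find additional elements of the Frobenius power, whose number is a larger multiple of $W$.

## 1 The $V$-filtration and Frobenius powers

From now on $1\le r\le n/12$, $j:=\lfloor r\rfloor$ and $\alpha:=r-j$. By finite determinacy we may take $f$ to be a polynomial and work in the local ring $(R,\mathfrak m)$ of $\mathbb A^n$ at $0$. The linear coordinates are general, so that $f,f_1,\dots,f_{n-1}$ is a regular sequence. We put

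$$\mathfrak s:=(f_1,\dots,f_{n-2}),\qquad\mathfrak g:=\mathfrak s+(f),\qquad\operatorname{codim}\mathfrak a:=\dim R/\mathfrak a.$$

### 1.1 Definitions

Let $\mathcal B=\bigoplus_{m\ge0}R\,\partial_t^m\delta$ be the direct image of $R$ under the graph embedding of $f$. It carries the filtration $F$ by the degree in $\partial_t$ and the Kashiwara–Malgrange filtration $V$, with $\partial_tt-\beta$ nilpotent on $\operatorname{gr}_V^\beta\mathcal B$. Define ideals $I_m\subseteq R$ by

$$\operatorname{gr}^FV^{>\alpha}\mathcal B=\bigoplus_{m\ge0}I_m\,\partial_t^m\delta.$$

Thus $I_m$ is the step $\widetilde V^{>\alpha+m}$ of the microlocal $V$-filtration ([Sa4]). By [JKSY, 1.4] we have $\operatorname{codim}(I_j+J)=N_f(r)$.

**Lemma (1.1):**

1) $I_m\cap\mathfrak s=\mathfrak sI_{m-1}$ for $m\ge1$.

2) $N_f(r)\le\operatorname{codim}(I_j+\mathfrak g+(f_{n-1}))$.

Proof: The symbols of $\partial_i$ and $\partial_tt$ act on $Q:=\bigoplus_mR/I_m$ with degree one, as multiplication by $-f_i$ and $f$. The module $Q$ has an exhaustive increasing filtration with quotients $\operatorname{gr}^F\operatorname{gr}_V^\beta\mathcal B$, $\beta\le\alpha$. Since $\beta<1$, each $\operatorname{gr}_V^\beta\mathcal B$ is, up to a shift of $F$, a summand of the vanishing cycle Hodge module. This module is supported at $0$, so each quotient is free over the polynomial ring in the symbols of the $\partial_i$.

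Hence $f_1,\dots,f_n$, acting with degree one, is a regular sequence on $Q$. The vanishing of the first Koszul homology of $f_1,\dots,f_{n-2}$ gives 1). For $Q':=Q/(f_1,\dots,f_{n-1})Q$ we get

$$N_f(r)=\dim Q'_j/f_nQ'_{j-1}=\dim Q'_j-\dim Q'_{j-1}\le\dim Q'_j/fQ'_{j-1},$$

which is 2).

### 1.2 Description by a resolution

Let $\pi:Y\to\operatorname{Spec}R$ be a log resolution of $f$ which is an isomorphism over $X^\circ:=\operatorname{Spec}R_f$. Let $D$ be the divisor of $f$ on $Y$ and $E:=D_{red}$. With indeterminates $T,\Xi_1,\dots,\Xi_n$ we form the complex

$$K:=\bigoplus_{m\ge0}\Omega_Y^\bullet(\log E)(-E-\lfloor\alpha D\rfloor-mD)\,T^m[\Xi]$$

with differential $(T\,df+\sum\Xi_i\,dx_i)\wedge$. An $i$-form times a monomial of degree $k$ in $T,\Xi$ has *weight* $n-i+k$. Let $K_m$ be the subcomplex of weight $m$.

Over $X^\circ$, $K$ is the Koszul complex of the regular sequence $\Xi_i+Tf_i$. So the only cohomology of $K_m$ there is $R_fT^mdx\cong R_f$ in degree $n$.

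**Lemma (1.2):** $\mathbb H^i(Y,K_m)=0$ for $i\ne n$, and restriction to $X^\circ$ maps $\mathbb H^n(Y,K_m)$ isomorphically onto $I_m\subseteq R_f$.

Proof (cf. [ChM, §4]): Write locally $f=y_1^{b_1}\cdots y_k^{b_k}$ on $Y$, and let $\xi_i$ be the symbol of $\partial/\partial y_i$ and $\sigma:=Tf$. The Rees algebra of the ideal $(\partial f/\partial y_i)_i$ is the quotient of $\mathcal O_Y[\xi,\sigma]$ by the regular sequence

$$y_i\xi_i+b_i\sigma\quad(i\le k),\qquad\xi_i\quad(i>k).$$

The module $V^{>\alpha}\mathcal B_Y$ is generated over $\mathcal D_Y$ by $\mathcal O_Y(-\lfloor\alpha D\rfloor)\delta$ ([Sa3, 3.5]). After eliminating $\sigma$, the relations above lift to first order operators which kill the monomial generator. Hence $\operatorname{gr}^FV^{>\alpha}\mathcal B_Y$ is the Rees algebra twisted by $-\lfloor\alpha D\rfloor$.

The Koszul complex of the sequence therefore gives a flat resolution of $\omega_Y\otimes\operatorname{gr}^FV^{>\alpha}\mathcal B_Y$ over $\operatorname{gr}\mathcal D_Y$. Its base change along $\operatorname{gr}\mathcal D_Y\to\mathcal O_Y[\Xi]$ is $K[n]$. So $R\pi_*K[n]$ is the associated graded complex of the filtered direct image of $V^{>\alpha}\mathcal B_Y$.

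By [Sa1, 3.3.17, 5.3.1], $\pi_+\mathcal B_Y$ is bistrict for $F$ and $V$. Its cohomology is the sum of $\mathcal B$ in degree $0$ and modules supported on $t=0$. The latter have $V^{>0}=0$, and the lemma follows.

### 1.3 Reduction modulo $p$

We spread out $f$, $\pi$, $I_0,\dots,I_j$ and the finitely many algebraic objects of 2.1 and 2.2 over a finitely generated ring. We then reduce to algebraically closed fields $\Bbbk$ of characteristic $p\to\infty$, keeping the notation. By generic freeness, lemmas (1.1) and (1.2) remain true for $m\le j$, and the numerical invariants are unchanged. Put

$$a_m:=\lceil\alpha p\rceil+mp,\qquad c:=a_j=\lceil rp\rceil.$$

For large $p$ we have $a_0<p$ and $\lfloor a_mD/p\rfloor=\lfloor\alpha D\rfloor+mD$.

The operators $\nabla_i:=\partial_i-Tf^{p-1}f_i$ on $R[T]/(T^{j+1})$ commute. Let $\mathcal A_k$ be the $R$-module generated by the elements $\nabla^\beta(f^{a_m}T^m)$ with $|\beta|\le k$ and $0\le m\le j$.

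**Theorem (1.3):** Let $h=\sum h_mT^m\in\mathcal A_k$ with $h_0=0$ and $h_m\in\mathfrak s^{[p]}$ for $0<m<j$. Then $h_j\in(I_j+\mathfrak s)^{[p]}$.

Proof: We use a conjugate filtration, in the manner of [Ka] and [OV]. Consider

$$\mathcal K:=\bigoplus_{m\ge0}\Omega_Y^\bullet(\log E)(-E-a_mD)\,T^m[\Xi]$$

with differential $d-(Tf^{p-1}df+\sum\Xi_ix_i^{p-1}dx_i)\wedge$. The terms of weight $>m$ and the $d$-closed terms of weight $m$ form a subcomplex $\mathrm{Fil}^m$. The complex $\mathrm{Fil}^m/\mathrm{Fil}^{m+1}$ maps onto the $d$-cohomology sheaves of weight $m$. The kernel is acyclic, as one sees by filtering by the degree in $T,\Xi$.

For a divisor $D'$ supported on $E$, the Cartier operator $C$ identifies the cohomology sheaves of $\Omega_Y^\bullet(\log E)(D')$ with $\Omega_Y^\bullet(\log E)(\lfloor D'/p\rfloor)$ (cf. [LYZ, 2.4, 2.5]). Since $C(g^{p-1}dg)=dg$, we find that $\mathrm{Fil}^m/\mathrm{Fil}^{m+1}$ is quasi-isomorphic to $K_m$.

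Let $\mathcal M$ and $\mathcal M^\circ$ be $\mathbb H^n(\mathcal K/\mathrm{Fil}^{j+1})$ on $Y$ and on $X^\circ$. By lemma (1.2), restriction is a strict inclusion $\mathcal M\subseteq\mathcal M^\circ$ of filtered modules, and on $\operatorname{gr}^m$ it is $I_m\subseteq R_f$ ($0\le m\le j$). Omitting $dx$, the class $[gT^m]$ has image $C(g)$ in $\operatorname{gr}^m$. It follows that $\mathcal M^\circ$ is free of rank one over $(R_f)^p[T]/(T^{j+1})$, with the $T$-adic filtration.

Explicitly, $\mathcal M^\circ$ is the quotient of $R_f[T,\Xi]/(T,\Xi)^{j+1}$ by the images of the operators $\nabla_i-\Xi_ix_i^{p-1}$. By Jacobson's formula and $\partial_i^{p-1}(f^{p-1}f_i)=-f_i^p$, the $p$-th power of this operator is $Tf_i^p+\Xi_i$. So $\Xi_i$ acts on $\mathcal M^\circ$ as $-Tf_i^p$. Consequently $\mathcal N:=\sum_{i\le n-2}\Xi_i\mathcal M^\circ$ has $\operatorname{gr}^0\mathcal N=0$ and $\operatorname{gr}^m\mathcal N=\mathfrak sR_f$ for $1\le m\le j$.

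The class of any element of $\mathcal A_k$ lies in $\mathcal M$. For $k=0$ this holds because $\Omega^n_Y(\log E)(-E)=\omega_Y$. For larger $k$ it follows by induction from

$$[g\nabla_ih']=\Xi_i[x_i^{p-1}gh']-[(\partial_ig)h'].$$

Now let $g\in R$. The element $z:=[gh]\in\mathcal M$ is congruent to $[gh_jT^j]$ modulo $\mathcal N$. Suppose that $z\in\mathrm{Fil}^m$ with $m<j$. Its image in $\operatorname{gr}^m$ is zero if $m=0$, and otherwise lies in $I_m\cap\mathfrak sR_f=\mathfrak sI_{m-1}$. So we can move $z$ into $\mathrm{Fil}^{m+1}$ by subtracting an element of $\sum_{i\le n-2}\Xi_i\mathcal M$, which preserves the congruence.

On reaching $m=j$ we obtain

$$C(gh_j)\in(I_j+\mathfrak sR_f)\cap R=I_j+\mathfrak s.$$

Letting $g$ run through the monomials with exponents $<p$ gives $h_j\in(I_j+\mathfrak s)^{[p]}$.

## 2 The polar curve

Let $\Gamma$ be the curve defined by $\mathfrak g$. Sections 2.1 and 2.2 take place in characteristic zero.

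### 2.1 Invariants of the branches

Let $J_k$ be the ideal generated by the derivatives of $f$ of order $k$. Put $M:=(\deg f)!$ and

$$\mathfrak d:=\sum_{k=2}^{\deg f}(J^{k-2}J_k)^{M/(k-1)}.$$

Choose a resolution $Z$ of $\{f=0\}$, isomorphic outside $0$, on which $J$, $\mathfrak m$ and $\mathfrak d$ become invertible. This can be done before choosing the linear coordinates. For an exceptional prime divisor $G$ we put

$$v_G:=\operatorname{ord}_GJ,\qquad v'_G:=\operatorname{ord}_G\mathfrak m,\qquad w_G:=\max_{k\ge2}\frac{v_G-\operatorname{ord}_GJ_k}{k-1}=v_G-\frac{\operatorname{ord}_G\mathfrak d}{M}.$$

Taking $k=\operatorname{ord}f$ shows that $w_G\ge v_G/(\operatorname{ord}f-1)$. We often omit the index. We write $t$ for a local equation of $G$ and adjoin $s:=t^{1/M}$.

The line bundle $\mathcal L:=J\mathcal O_Z$ defines the Gauss map $(f_1:\dots:f_n)$. Let $d_G:=\mathcal L^{n-2}\cdot G$. We call $G$ *curved* if $d_G>0$ and, at its general point, the symmetric form $t^{w-v}(\partial_i\partial_kf)$ is not zero on the kernel of $t^{-v}(f_1,\dots,f_n)$.

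By Kleiman's transversality theorem, the preimage of a general line under the Gauss map is a smooth curve. It meets each $G$ transversally in $d_G$ general points. Hence $\Gamma$ is reduced, and its branches $\gamma$ correspond to these points. At each of them $f_{n-1}$ generates $\mathcal L$, and $t,z_1,\dots,z_{n-2}$ are coordinates, where $z_i:=f_i/f_{n-1}$. A branch inherits the invariants of its divisor.

For general coordinates, $t^{w-v}\partial_1^2f$ is a unit at every curved $\gamma$. Indeed, consider the pairs consisting of a point of $G$ and $n-2$ vectors in the above kernel. They form an irreducible variety of dimension $n(n-2)$. Those with isotropic first vector form a proper closed subset, which cannot dominate the space $(\mathbb C^n)^{n-2}$.

We put

$$e:=\sum_\gamma v_\gamma,\qquad e':=\sum_\gamma v'_\gamma,\qquad W:=\sum_\gamma w_\gamma,\qquad W_c:=\sum_{\gamma\text{ curved}}w_\gamma.$$

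By [Te], $e=\operatorname{codim}(\mathfrak g+(f_{n-1}))=\mu+\mu'$. The number $e'$ is the multiplicity of $\Gamma$. The same formula on $x_n=0$ gives $e'\le\mu'+\mu''$. Also $e'\ge\mu'$, because $\mathfrak g$ is integral over $J$ and $\mu'$ is the multiplicity of $J$ on a general hyperplane. Thus

$$e=\mu+\mu',\qquad\mu'\le e'\le2\mu',\qquad W\ge\mu/(\operatorname{ord}f-1).\tag{1}$$

The vector fields $H_i:=\partial_i-z_i\partial_{n-1}$ ($i\ne n-1$) are tangent to $\{f=0\}$. The forms $d\log f_{n-1},dz_1,\dots,dz_{n-2}$ are a basis of $\Omega^1_Z(\log G)$ at $\gamma$, and their values on $H_i$ have order $\ge-w$. Hence $t^wH_i$ is a logarithmic vector field. Applying it to $x_i$ gives $w\ge v'$.

**Lemma (2.1):** $W_c\ge W/2-e'$.

Proof: Let $\mathbf w:=\sum w_GG$. The class $M(\mathcal L+\mathbf w)$ is that of the globally generated bundle $\mathfrak d\mathcal O_Z$. So $\mathbf w\cdot G\cdot\mathcal L^{n-3}\ge-d_G$ for every $G$. Call $G$ flat if $d_G>0$, $w_G>v'_G$ and $G$ is not curved. We claim that

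$$\mathbf w\cdot G\cdot\mathcal L^{n-3}\ge d_G\qquad\text{for flat }G.$$

For such $G$, the functions $t^wH_iz_k=t^w\operatorname{Hess}_f(H_i,H_k)/f_{n-1}$ vanish on $G$. So $t^wH_i$ is a multiple of $t\,\partial/\partial t$, up to terms which raise the order along $G$. It sends a general linear form, of order $v'$, to an element of order $\ge w>v'$. Therefore this multiple vanishes on $G$, and $t^wH_i$ raises all orders strictly.

It follows that $\partial^\beta f\equiv z^\beta\partial_{n-1}^kf$ for $|\beta|=k\ge2$, modulo elements of order $>v-(k-1)w$. Choose $k$ which attains the maximum defining $w$. Then the elements

$$h_i:=(f_i^{k-2}\partial_i^kf)^{M/(k-1)}\in\mathfrak d$$

restrict to sections of $\mathfrak d\mathcal O_Z|_G$ with $h_i=z_i^{2M}h_{n-1}$ and $h_{n-1}\neq0$. Thus the quotients $h_i/f_i^{2M}$ all define the same nonzero section of $M(\mathbf w-\mathcal L)|_G$. It is regular because the $f_i$ generate $\mathcal L$. This proves the claim.

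On the surface cut out by $n-3$ general members of $\mathcal L$, the exceptional curves are negative definite. So $\mathbf w^2\cdot\mathcal L^{n-3}\le0$. If $W_0$ is the contribution of the flat divisors to $W$, this gives $W_0-(W-W_0)\le0$. The branches which are neither flat nor curved have $w=v'$, so $W-W_0\le W_c+e'$. The lemma follows.

### 2.2 Charts along the branches

**Lemma (2.2):** For each $\gamma$ there is a homomorphism $R\to\mathcal O_\gamma=\mathbb C[[s,u_0,\dots,u_{n-2}]]$, $t=s^M$, which parametrizes $\gamma$ for $u=0$ and has the following properties:

a) $f=t^{v+w}u_0$ and $f_i=t^vu_i$ for $1\le i\le n-2$.

b) $J\mathcal O_\gamma=(f_{n-1})=(t^v)$ and $\mathfrak m\mathcal O_\gamma=(t^{v'})$.

c) Each $t^w\partial_i$ extends to a derivation of $\mathcal O_\gamma$ which preserves $(s)$.

d) If $\gamma$ is curved, then $t^{w-v}\partial_1^2f$ is a unit.

Proof: Map $g\in R$ to

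$$\sum_k\frac{(t^wy)^k}{k!}\,\partial_{n-1}^kg|_Z\in\mathbb C[[s,z_1,\dots,z_{n-2},y]].$$

Then b) and d) follow from $\operatorname{ord}_GJ_k\ge v-(k-1)w$ and $w\ge v'$. Moreover $u_0:=f/t^{v+w}$ is a unit times $y$, and $u_i:=f_i/t^v$ is a unit times $z_i$ modulo $y$. So $s,u_0,\dots,u_{n-2}$ are coordinates.

For c), extend $H_i$ by $H_i(t^wy)=0$. Then $t^w\partial_{n-1}$ extends as $\partial/\partial y$, and $t^w\partial_i$ extends as $t^wH_i+z_i\,\partial/\partial y$ for $i\neq n-1$.

### 2.3 Counting in characteristic $p$

We now reduce modulo $p$. For $\beta=(\beta_0,\dots,\beta_{n-2})\in\mathbb N^{n-1}$ put $\mathbf f^\beta:=f^{\beta_0}f_1^{\beta_1}\cdots f_{n-2}^{\beta_{n-2}}$. We order the $\beta$ lexicographically, starting with $\beta_0$. Let $B\subset\mathbb N^{n-1}$ be finite and closed under lowering entries.

For a subspace $\mathfrak a\subseteq R$ containing the ideal $(\mathbf f^\beta\mid\beta\notin B)$, and for $\beta\in B$, put

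$$\operatorname{in}_\beta\mathfrak a:=\{g|_\Gamma\mid g\mathbf f^\beta\in\mathfrak a+(\mathbf f^{\beta'}\mid\beta'>\beta)\}\subseteq\mathcal O_\Gamma.$$

Since $\mathfrak g$ is generated by a regular sequence, two such subspaces $\mathfrak a'\subseteq\mathfrak a$ satisfy

$$\dim\mathfrak a/\mathfrak a'=\sum_{\beta\in B}\dim\operatorname{in}_\beta\mathfrak a/\operatorname{in}_\beta\mathfrak a'.$$

For a family $\tau=(\tau_\gamma)$ in $\frac1M\mathbb Z$, let $\mathfrak b_B(\tau)$ be the ideal of all $g\in R$ whose coefficients of $u^\beta$ in $\mathcal O_\gamma$ have $t$-order $\ge\tau_\gamma$, for all $\beta\in B$ and all $\gamma$. We shall mostly use

$$\square:=\{0,\dots,p-1\}^{n-1},\qquad\square(a):=\{\beta\in\square\mid|\beta|\le a\},\qquad S(a):=\sum_{\beta\in\square(a)}(a-|\beta|),$$

and write $\mathfrak b(\tau):=\mathfrak b_\square(\tau)\supseteq\mathfrak g^{[p]}$. Derivations preserve the ideal $(u_0^p,\dots,u_{n-2}^p)$, so $\partial_i\mathfrak b(\tau)\subseteq\mathfrak b(\tau-w)$. Let $\delta_\Gamma$ be the $\delta$-invariant of $\Gamma$.

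**Lemma (2.3):**
$$\operatorname{codim}\mathfrak b_B(\tau)\ge\sum_{\beta\in B}\Big(\sum_\gamma\tau_\gamma-|\beta|e-\beta_0W-\delta_\Gamma\Big).$$
In particular,
$$\operatorname{codim}\mathfrak b_{\square(a)}(av+bw+b'v')\ge(e-W)S(a)+(bW+b'e'-\delta_\Gamma)\,|\square(a)|.$$

Proof: By lemma (2.2), a), the coefficient of $u^\beta$ in $g\mathbf f^\beta+$ (higher terms) is $t^{|\beta|v+\beta_0w}g|_\gamma$. Hence the elements of $\operatorname{in}_\beta\mathfrak b_B(\tau)$ have order $\ge\tau_\gamma-|\beta|v_\gamma-\beta_0w_\gamma$ on each $\gamma$. Comparing $\mathcal O_\Gamma$ with its normalization gives the first inequality.

The second uses $\sum_{\beta\in\square(a)}\beta_0\le S(a)$. To see this, fix $\beta_1,\dots,\beta_{n-2}$ and reverse the range of $\beta_0$.

The next lemma uses that $\partial_1$ is simply tangent to $\{f=0\}$ along a curved branch.

**Lemma (2.4):** Let $\gamma$ be curved, $g\in(f^l)+\mathfrak g^{[p]}$ and $\partial_1^{2l}g\in\mathfrak b(\tau)$. Then for all $\beta\in\square$ with $2\beta_0+\beta_1<p$, the coefficient of $u^\beta$ in $g$ has $t$-order $\ge\tau_\gamma+2lw_\gamma$.

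Proof: Work modulo $(u_0^p,\dots,u_{n-2}^p)$, give $u^\beta$ the degree $2\beta_0+\beta_1$, and put $A:=\Bbbk[u_2,\dots,u_{n-2}]/(u_i^p)$. By lemma (2.2), we have $t^w\partial_1u_0\equiv u_1$ modulo $u_0$, and $t^w\partial_1u_1$ is a unit. So $\partial_1$ lowers the $t$-order by at most $w$ and the degree by at most one. The part which lowers both by these amounts is $t^{-w}\vartheta$, where

$$\vartheta=u_1\frac{\partial}{\partial u_0}+b\frac{\partial}{\partial u_1},\qquad b\in A^\times.$$

Among the terms of $g$ of degree $<p$, take those of least $t$-order $o$, and among these those of least degree. Their sum is $t^ou_0^lg_0$ with $0\neq g_0\in A[u_0,u_1]$.

In the variables $u_0-u_1^2/2b$ and $u_1$ we have $\vartheta=b\,\partial/\partial u_1$, and $u_0$ is quadratic in $u_1$ with invertible leading coefficient. So the degree of $u_0^lg_0$ in $u_1$ is at least $2l$. It is also less than $p$. Hence $\vartheta^{2l}(u_0^lg_0)\ne0$.

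No other term of $g$ contributes to $\partial_1^{2l}g$ in this order and degree. Therefore $o-2lw\ge\tau_\gamma$.

## 3 Proof of theorem (0.1)

We write $\lesssim$ and $\gtrsim$ for inequalities up to $o(p^n)$, and put

$$\Pi:=p^n\Phi_n(r),\qquad\theta:=\frac nr\ge12,\qquad\varepsilon:=\exp(3-\theta),$$

$$\eta:=(2\theta+4)\varepsilon,\qquad\kappa:=\Big(1-\frac4\theta\Big)\Big(1-\frac3\theta\Big)^2\exp(-2).$$

The lattice point estimates (i)–(iv) quoted below are proved in the appendix. We compare the ideals

$$\mathfrak a_0:=\{h_j\mid h\in\mathcal A_c\}+\mathfrak g^{[p]},\qquad\mathfrak b:=\mathfrak b(cv),\qquad\mathfrak c:=(I_j+\mathfrak g)^{[p]},\qquad\mathfrak a:=\mathfrak a_0\cap\mathfrak c.$$

### 3.1 The main term and the error

**Lemma (3.1):**

1) $\mathfrak a_0\subseteq\mathfrak b$.

2) $\operatorname{in}_\beta\mathfrak a_0\supseteq f_{n-1}^{(c-|\beta|)_+}\mathcal O_\Gamma$ for $\beta\in\square$. Hence $\operatorname{codim}\mathfrak a_0\le eS(c)$.

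3) $\dim\mathfrak a_0/\mathfrak a\lesssim\eta W\Pi$.

Proof: Ad 1): Give $T$ the $t$-order $-p(v+w)$. Then the generators $f^{a_m}T^m$ all have order $a_0(v+w)$, and $\nabla_i$ lowers orders by at most $w$. Thus

$$h_m\in t^{\,a_mv-(c-a_m)w}\mathcal O_\gamma\qquad\text{for }h\in\mathcal A_c.\tag{2}$$

Take $m=j$.

Ad 2): Let $\Lambda_k:=\bigoplus_{m\le j}f^{(a_m-k)_+}R\,T^m$, so that $\Lambda_0=\mathcal A_0$. We claim that for $k\ge1$

$$\mathcal A_k\subseteq\Lambda_k,\qquad J^k\Lambda_k\subseteq\mathcal A_k+\Lambda_{k-1}.\tag{3}$$

Let $U_k\subset\Bbbk[\zeta,T]/(T^{j+1})$ be spanned by the monomials $\zeta^{a_m-k}T^m$ with $a_m\ge k$. The operator $\nabla:=\partial/\partial\zeta-T\zeta^{p-1}$ maps $U_k$ onto $U_{k+1}$. Indeed, for $k\not\equiv a_0\pmod p$ it is triangular with diagonal entries $a_0-k$, and otherwise it is minus the shift $m\mapsto m+1$.

For $\varphi\in U_0$ and $|\beta|=k$, the chain rule gives

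$$\nabla^\beta(\varphi(f))\equiv f_1^{\beta_1}\cdots f_n^{\beta_n}\,(\nabla^k\varphi)(f)\pmod{\Lambda_{k-1}}.$$

Since $\Lambda_k$ is generated by $\Lambda_{k-1}$ and $U_k(f)$, this proves (3).

With $k=c-\beta_0$, (3) shows that $J^{c-\beta_0}f^{\beta_0}\subseteq\mathfrak a_0+(f^{\beta_0+1})$. This implies 2).

Ad 3): Let $\rho$ be the projection of $R[T]/(T^{j+1})$ onto

$$Q:=R\oplus\bigoplus_{0<m<j}(R/\mathfrak s^{[p]})\,T^m.$$

Suppose that $h\in\mathcal A_c$ and $h'\in\mathcal A_{c-p}$ satisfy $\rho h=\rho h'$. Then $h'_j\in(f^p)$ by (3), so theorem (1.3) for $h-h'$ gives $h_j\in\mathfrak c$. Therefore

$$\dim\mathfrak a_0/\mathfrak a\le\dim\rho\mathcal A_c/\rho\mathcal A_{c-p}.$$

Put $B_m:=\{\beta\in\mathbb N^{n-1}\mid|\beta|\le a_m,\ \beta_1,\dots,\beta_{n-2}<p\}$. Filtering $Q$ by the $\rho\Lambda_k$ and using (3), we get

$$\dim Q/\rho\mathcal A_{c-p}\le\sum_{m<j}\sum_{k=1}^{a_m}\operatorname{codim}\big((f)+J^k+\mathfrak s^{[p]}\big)\le e\sum_{m<j}\sum_{\beta\in B_m}(a_m-|\beta|).$$

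For $m=0$ we have used that $\mathfrak s^{[p]}\subseteq J^k$ when $k<p$. The last inequality counts monomials in $f_1,\dots,f_{n-1}$ of degree $<k$, with $\beta_0=a_m-k$.

On the other hand, (2) and lemma (2.3) for the sets $B_m$ give

$$\dim Q/\rho\mathcal A_c\ge\sum_{m<j}\sum_{\beta\in B_m}\big(e(a_m-|\beta|)-W(c-a_m+\beta_0)-\delta_\Gamma\big).$$

The terms containing $e$ cancel in the difference. Put $i:=j-m+\lfloor\beta_0/p\rfloor\ge1$. Then $c-a_m+\beta_0<(i+1)p$, and reducing $\beta_0$ modulo $p$ sends $\beta$ into $\square(c-ip)$. Each $i$ arises from at most $i$ pairs $(m,\lfloor\beta_0/p\rfloor)$. By (ii),

$$\dim\mathfrak a_0/\mathfrak a\lesssim W\sum_{i\ge1}i(i+1)\,p\,|\square(c-ip)|\lesssim\frac{2(\theta+1)\varepsilon}{(1-\varepsilon)^3}W\Pi\le\eta W\Pi.$$

This proves the lemma.

Choose general linear forms $\lambda_1,\lambda_2$ and a constant vector field $\partial$ with $\partial\lambda_1=0$, $\partial\lambda_2=1$. Define the ideal $\mathfrak a^+$ and the number $\Delta$ by

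$$\mathfrak a^+:=\sum_{0\le i,i'<p}\partial_1^i\partial^{i'}\mathfrak a,\qquad\Delta:=\dim\mathfrak a^+/\mathfrak a.$$

The ideal $\mathfrak a^+$ is stable under $\partial$, since $\partial^p=0$. Frobenius powers are stable under derivations, so $\mathfrak a^+\subseteq\mathfrak c$. Also $\mathfrak a^+\subseteq\mathfrak b(cv-2pw)$.

**Lemma (3.2):** $p^nN_f(r)\lesssim(e+2\eta W)\Pi-\Delta$.

Proof: By lemma (1.1), 2) and flatness of Frobenius,

$$p^nN_f(r)\le\operatorname{codim}(\mathfrak a^++(f_{n-1}^p))=\operatorname{codim}\mathfrak a^+-\operatorname{codim}(\mathfrak a^+:f_{n-1}^p).$$

The first term is $\lesssim eS(c)+\eta W\Pi-\Delta$ by lemma (3.1). The colon ideal is contained in $\mathfrak b((c-p)v-2pw)$. By lemma (2.3), (i) and (ii), its codimension is

$$\gtrsim(e-W)S(c-p)-2pW|\square(c-p)|\gtrsim eS(c-p)-\eta W\Pi.$$

Finally, $S(c)-S(c-p)=\Pi+o(p^n)$ by (i).

### 3.2 Two lower bounds for $\Delta$

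**Lemma (3.3):** $\Delta\gtrsim(\kappa W_c-\eta W)\Pi$.

Proof: Let $l:=\lfloor p/\theta\rfloor$ and

$$U:=\mathfrak a_0\cap\big((f^l)+\mathfrak g^{[p]}\big),\qquad U':=\{g\in U\mid\partial_1^{2l}g\in\mathfrak b\}.$$

We have $\partial_1^{2l}(U\cap\mathfrak a)\subseteq\mathfrak a^+$ and $\mathfrak a\subseteq\mathfrak b$. Hence $\Delta\ge\dim U/U'-\dim\mathfrak a_0/\mathfrak a$.

Let $\beta\in\square(c)$ with $l\le\beta_0\le2l$ and $\beta_1<p-4l$. Then $\operatorname{in}_\beta U=\operatorname{in}_\beta\mathfrak a_0$ contains $f_{n-1}^{c-|\beta|}\mathcal O_\Gamma$. By lemma (2.4), the elements of $\operatorname{in}_\beta U'$ have order at least

$$(c-|\beta|)v_\gamma+(2l-\beta_0)w_\gamma$$

on each curved branch. So $\beta$ contributes at least $(2l-\beta_0)W_c-\delta_\Gamma$ to $\dim U/U'$. By (iv), the sum over these $\beta$ is $\gtrsim\kappa W_c\Pi$.

This bound outweighs the error terms $\eta W$. To pass from $e=\mu+\mu'$ to $\mu$ we need a second one.

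**Lemma (3.4):** If $\theta\ge1000$ and $N_f(r)>0$, then $\Delta\gtrsim(90e'-3.1W)\Pi$.

Proof: Let $\mu^{(i)}$ be the Milnor number of a general $i$-dimensional linear section. These numbers are the mixed multiplicities of $J$ and $\mathfrak m$, and they form a log-convex sequence ([Te], [Te2]). We have $\alpha_1\ge\operatorname{lct}((f)+J^2)$ by [CM] and $\operatorname{lct}(J)\ge\sum_{i<n}\mu^{(i)}/\mu^{(i+1)}$ by [DP]. As $r\ge\alpha_1$, it follows that $2r\ge(n-1)\mu''/\mu'$. Hence

$$\mu''\le2e'/(\theta-1).\tag{4}$$

Let $L:=\lfloor p/4\rfloor$. For an ideal $\mathfrak q$ of finite codimension put

$$k_1(\mathfrak q):=\dim(\mathfrak q:\lambda_1^L)/\mathfrak q,\qquad k_2(\mathfrak q):=\dim\big(\mathfrak q:(\lambda_1^L,\lambda_2^L)\big)/\mathfrak q.$$

If $\mathfrak q\subseteq\mathfrak q'$ and $d=\dim\mathfrak q'/\mathfrak q$, the long exact sequences of Koszul homology give

$$k_1(\mathfrak q')\le k_1(\mathfrak q)\le k_1(\mathfrak q')+d,\qquad k_2(\mathfrak q')-2d\le k_2(\mathfrak q)\le k_2(\mathfrak q')+d.$$

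In each $\mathcal O_\gamma$, both $\lambda_i$ are units times $t^{v'}$. So $k_1(\mathfrak b)=k_2(\mathfrak b)=:k$.

In contrast, $k_2(\mathfrak a^+)\le\frac14k_1(\mathfrak a^+)$. To see this, note that $\partial$ and $\lambda_2$ act on $(\mathfrak a^+:\lambda_1^L)/\mathfrak a^+$ with commutator $1$. If $\lambda_2^ig=0$, then $\lambda_2^i\partial g=-i\lambda_2^{i-1}g$. Hence the injections

$$\lambda_2:\ker\lambda_2^{i+1}/\ker\lambda_2^i\to\ker\lambda_2^i/\ker\lambda_2^{i-1}$$

are bijective for $0<i<p$, and $\dim\ker\lambda_2^L=(L/p)\dim\ker\lambda_2^p$.

Put $d:=\dim\mathfrak b/\mathfrak a$. Passing from $\mathfrak b$ to $\mathfrak a$ and then to $\mathfrak a^+$, we obtain

$$k-2d-\Delta\le k_2(\mathfrak a^+)\le\tfrac14k_1(\mathfrak a^+)\le\tfrac14(k+d).$$

Thus

$$\Delta\ge\tfrac34k-\tfrac94d.\tag{5}$$

By lemmas (2.3) and (3.1), $d\lesssim WS(c)+\eta W\Pi\lesssim1.01\,W\Pi$.

It remains to bound $k$ from below. The ring $\bar R:=R/(\mathfrak s^{[p]}+\mathfrak s^{c+1})$ is filtered by copies of $R/\mathfrak s$, one for each $\beta\in\square(c)$ with $\beta_0=0$. The ring $R/\mathfrak s$ is Cohen–Macaulay of dimension two, and $\operatorname{codim}(\mathfrak s+(\lambda_1,\lambda_2))\le\mu''$. So $\lambda_1^L,\lambda_2^L$ is a regular sequence on $\bar R$, and by (iii)

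$$\dim\bar R/(\lambda_1^L,\lambda_2^L)\lesssim\tfrac1{16}(\theta+1)^2\mu''\,\Pi.$$

The ring $R/\mathfrak b$ is the quotient of $\bar R$ by an ideal $\bar{\mathfrak b}$. It has finite length, so its Koszul Euler characteristic is zero. The long exact sequence gives

$$k=\dim\bar{\mathfrak b}/(\lambda_1^L,\lambda_2^L)\bar{\mathfrak b}-\dim\bar R/(\lambda_1^L,\lambda_2^L).$$

Now $(\lambda_1^L,\lambda_2^L)\mathfrak b+\mathfrak s^{[p]}+\mathfrak s^{c+1}\subseteq\mathfrak b_{\square(c)}(cv+Lv')$, and $\operatorname{codim}\mathfrak b\le eS(c)$. By lemma (2.3), the first term is therefore $\gtrsim Le'|\square(c)|-WS(c)$. With (ii) and (4) we find

$$k\gtrsim\Big(\frac{\theta-3}4-\frac{(\theta+1)^2}{8(\theta-1)}\Big)e'\Pi-1.01\,W\Pi\ge(120e'-1.01W)\Pi.$$

Inserting the bounds for $k$ and $d$ in (5) proves the lemma.

### 3.3 End of the proof

Lemmas (2.1) and (3.3) give

$$\Delta\gtrsim\big(\kappa(W/2-e')-\eta W\big)\Pi.\tag{6}$$

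Ad 1): Since $\mu'\le\mu$, we may assume $N_f(r)>0$. For $\theta\ge1000$ we have $\kappa>1/8$ and $\eta<10^{-6}$. As $W_c\ge0$, (6) holds with $1/8$ in place of $\kappa$. Adding $50$ times this inequality to lemma (3.4) gives

$$51\Delta\gtrsim(83e'+0.02W)\Pi.$$

By (1), $\Delta\gtrsim(\frac32\mu'+2\eta W)\Pi$. Lemma (3.2) now gives $p^nN_f(r)\lesssim(\mu-\frac12\mu')\Pi$. Divide by $p^n$ and let $p\to\infty$.

Ad 2): For $\theta\ge12$ we have $\kappa>1/20$ and $\eta<0.0035$. Lemma (3.2) and (6), with $1/20$ in place of $\kappa$, give

$$\frac{N_f(r)}{\Phi_n(r)}\le e+\frac{e'}{20}-\Big(\frac1{40}-3\eta\Big)W\le\mu+2\mu'-\frac W{70}.$$

The assertion follows from (1).

## Appendix: Lattice points in sections of the cube

We keep the notation of section 3, with $r\ge1$, $\theta\ge12$ and $l=\lfloor p/\theta\rfloor$.

**Lemma (A.1):**

(i) $S(c)-S(c-p)=\Pi+o(p^n)$ and $S(c-p)\lesssim\frac{\varepsilon}{1-\varepsilon}\Pi$.

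(ii) $p\,|\square(c)|\gtrsim(\theta-3)\Pi$, and $p\,|\square(c-ip)|\lesssim\varepsilon^i(\theta+1)\Pi$ for $i\ge0$.

(iii) $p^2\,\#\{\beta\in\square(c)\mid\beta_0=0\}\lesssim(\theta+1)^2\Pi$.

(iv) The sum of $2l-\beta_0$ over all $\beta\in\square(c)$ with $l\le\beta_0\le2l$ and $\beta_1<p-4l$ is $\gtrsim\kappa\Pi$.

Proof: We have $\Phi_k(x)=\int_0^1\Phi_{k-1}(x-u)\,du$. Differentiating, and applying the divergence theorem to the Euler field, we get

$$\Phi_k'(x)=\Phi_{k-1}(x)-\Phi_{k-1}(x-1),\qquad x\,\Phi_k'(x)=k\,\Phi_k(x)-k\,\Phi_{k-1}(x-1).$$

On the region defining $\Phi_k(x)$, the mean of $u_1$ is at most $x/k$ by symmetry. Therefore

$$\tfrac12\Phi_{k-1}(x-1)\le\int_0^1u\,\Phi_{k-1}(x-u)\,du\le\tfrac xk\Phi_k(x).$$

Together these yield, for $x>0$,

$$\frac kx-2\le\frac{\Phi_k'(x)}{\Phi_k(x)}\le\frac{\Phi_{k-1}(x)}{\Phi_k(x)}\le\frac kx+\frac{2x}k.$$

For $k=n-1$ and $k=n$ it follows that

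$$\theta-3\le\frac{\Phi_{k-1}(r)}{\Phi_k(r)}\le\theta+1,\qquad\Phi_k(r-i)\le\varepsilon^i\Phi_k(r).$$

If $a/p\to x$, Riemann sums give

$$p^{1-n}|\square(a)|\to\Phi_{n-1}(x),\qquad p^{-n}S(a)\to\int_0^x\Phi_{n-1}=\sum_{i\ge0}\Phi_n(x-i).$$

This proves (i) and (ii). The same argument with $\Phi_{n-2}$ proves (iii).

For (iv), the slices of the region defining $\Phi_{n-2}$ shrink as $u_1$ grows. So the condition $u_1\le1-4/\theta$ retains at least the fraction $1-4/\theta$ of the volume. For $0\le y\le2$, a homothety gives

$$\Phi_{n-2}(r-y/\theta)\ge(1-y/n)^{n-2}\,\Phi_{n-2}(r)\ge\exp(-y)\,(\theta-3)^2\,\Phi_n(r).$$

The sum in (iv) is therefore

$$\gtrsim\Big(1-\frac4\theta\Big)\Big(1-\frac3\theta\Big)^2\,\Pi\int_1^2(2-y)\exp(-y)\,dy=\kappa\Pi.$$
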